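\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The sharp Efimov inequality in the sphere]
{The sharp Efimov inequality for hypersurfaces of the sphere and some applications}
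\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed hypersurface immersed in the unit sphere $\Sp^{n+1}$, $n\neq 3,7,15$, has a direction of Ricci curvature at least $n-2$. The constant is sharp, and nothing is assumed on the mean curvature. In particular, such a hypersurface cannot have negative Ricci curvature. The inequality $\sup\Ric\geq n-2$ extends to non-compact hypersurfaces under a Khas'minski{\u\i} type condition. In the three remaining dimensions we show that a counterexample in this class must be a sphere whose second fundamental form has signature $\pm1$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Efimov \cite{Ef}, the Gaussian curvature of a complete surface in $\R^3$ satisfies $\sup K\geq0$. Reilly and Yau asked whether $\sup\Ric\geq0$ on every complete hypersurface of $\R^{n+1}$. Smyth and Xavier \cite{SX} proved this for $n=3$, and for $n\geq4$ under a one-sided bound on the sectional curvature; see \cite{BF} for a more recent partial answer.

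The corresponding question in the unit sphere $\Sp^{n+1}$ was taken up by Smyth \cite{Sm}. Here the natural threshold is $n-2$. Indeed, the products
\begin{equation}\label{clifford}
\Sp^k\Big(\sqrt{\tfrac{k-1}{n-2}}\Big)\times\Sp^{n-k}\Big(\sqrt{\tfrac{n-k-1}{n-2}}\Big)\subset\Sp^{n+1},\qquad 2\leq k\leq n-2,
\end{equation}
have $\Ric\equiv n-2$, and so do the flat tori of $\Sp^3$. We refer to
\begin{equation}\label{efimov}
\sup\Ric\geq n-2,
\end{equation}
where the supremum is taken over unit tangent vectors, as the Efimov inequality in the sphere. Hasanis and Vlachos \cite{HV} proved it for complete minimal hypersurfaces.

The classical approach is to pass to the polar hypersurface, which has positive curvature when \eqref{efimov} fails. For a closed hypersurface this shows that the universal cover is a sphere with split tangent bundle, which is impossible if $n$ is even. We claim no novelty for this step. If $n$ is odd it gives no contradiction, and to our knowledge \eqref{efimov} was open for closed hypersurfaces of odd dimension $n\geq5$ and arbitrary mean curvature. Our aim is to treat this case.

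Throughout, $M$ is a connected smooth manifold without boundary of dimension $n\geq2$. Given an immersion $X:M\to\Sp^{n+1}\subset\R^{n+2}$ with unit normal $\nu$, the shape operator $A$ is defined by $d\nu=-dX\circ A$, and $H=\tr A$. We say that $X$ has \emph{type} $(p,q)$ if $p+q=n$ and $A$ has $p$ positive and $q$ negative eigenvalues at every point.

\begin{thmA}
Let $X:M^n\to\Sp^{n+1}$ be an isometric immersion. Suppose that $M$ is compact, or that there exists $\gamma\in\mathcal{C}^1(M)$ such that
\begin{equation}\label{Gam}\tag{$\Gamma$}
\begin{cases}
\text{i)}\quad \gamma(x)\to+\infty & \text{as } x\to\infty,\\
\text{ii)}\quad (1+|H|)\,|\nabla\gamma|\leq C & \text{outside a compact set,}
\end{cases}
\end{equation}
for some constant $C$. If $n\neq3,7,15$, then
\[
\sup\Ric\geq n-2.
\]
If $n\in\{3,7,15\}$ the same holds, except possibly when $M$ is diffeomorphic to $\Sp^n$ and, for a suitable choice of $\nu$, $X$ has type $(\frac{n-1}{2},\frac{n+1}{2})$.
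\end{thmA}

\begin{rmk}
We do not know whether the exceptional case occurs. Nor do we settle \eqref{efimov} for complete hypersurfaces that violate \eqref{Gam}.
\end{rmk}

Theorem A comes from two results on the Gauss map
\[
\mathcal{G}:M\to Q,\qquad \mathcal{G}=X\wedge\nu,
\]
where $Q$ is the Grassmannian of oriented $2$-planes in $\R^{n+2}$. Thus $\mathcal{G}(x)$ is the oriented great circle normal to the hypersurface at $x$. The first result is an analogue of Hadamard's theorem on ovaloids.

\begin{thmB}
Let $X:M^n\to\Sp^{n+1}$, $n\geq3$, be a closed two-sided immersed hypersurface with positive sectional curvature. Then $\mathcal{G}$ is injective.
\end{thmB}

The second goes in the opposite direction.

\begin{thmC}
Let $X:M^n\to\Sp^{n+1}$ be a closed two-sided immersed hypersurface of type $(p,q)$, with $p,q\geq1$ and $|p-q|\geq2$. Then $\mathcal{G}$ is not injective.
\end{thmC}

\begin{rmk}
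The idea behind Theorem C is to fill in both the hypersurface and its polar, and to apply Morse theory to the distance between the two fillings. Gromov \cite{Gr} observed that a closed immersed Euclidean hypersurface with sufficiently many positive principal curvatures bounds an immersed domain. We use a substitute for such a domain, namely a complex of sheaves, obtained by truncating a Radon transform. The use of the microlocal Morse lemma of Kashiwara and Schapira \cite{KS} to detect chords and intersections goes back to Tamarkin \cite{Ta} and to Guillermou, Kashiwara and Schapira \cite{GKS}.
\end{rmk}

In Section \ref{sA} we deduce Theorem A and its applications from Theorems B and C. These are proved in Sections \ref{sB} to \ref{sC}.

\section{Proof of Theorem A and some applications}\label{sA}

We begin with a statement about positively curved hypersurfaces.

\begin{pro}\label{convex}
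Let $Y:M^n\to\Sp^{n+1}$ be a closed immersed hypersurface with positive sectional curvature and nowhere vanishing Gauss--Kronecker curvature. Then either its second fundamental form is definite, or else $n\in\{3,7,15\}$, $M$ is diffeomorphic to $\Sp^n$, and $Y$ has type $(\frac{n-1}{2},\frac{n+1}{2})$ for a suitable normal.
\end{pro}

\begin{proof}
By the Gauss equation, the curvature operator is diagonal in the basis $e_i\wedge e_j$ given by a principal frame, so it is positive. The universal cover $\widetilde M$ is therefore compact and, by the theorem of B\"ohm and Wilking \cite{BW}, diffeomorphic to $\Sp^n$. Suppose that the second fundamental form is not definite. Then the lift of $Y$ to $\widetilde M$ has a constant type $(p,q)$, and we may assume $1\leq p\leq q$. The positive and negative eigenspaces give a splitting
\[
T\Sp^n=E_+\oplus E_-
\]
into subbundles of ranks $p$ and $q$. Their Euler classes vanish, hence so does that of $T\Sp^n$. Thus $n$ is odd.

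By Theorem B the Gauss map of $\widetilde M$ is injective. Theorem C then forces $q=p+1$. Since $p\neq q$, the normal is preserved by the deck transformations, and injectivity gives $\widetilde M=M$.

Finally, a sphere $\Sp^n$ with a field of tangent $p$-planes, $2p\leq n$, has $p$ independent vector fields \cite[Theorem 27.16]{St}. By Adams' theorem \cite{Ad}, $p\leq\rho(n+1)-1$, where $\rho(2^{4a+b}\ell)=8a+2^b$ for $\ell$ odd and $0\leq b\leq3$. Hence $\rho(n+1)\geq(n+1)/2$, which for odd $n\geq3$ holds only if $n=3,7,15$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $\Ric\leq n-2-c$ for some $c>0$. If $\lambda_1,\dots,\lambda_n$ are the principal curvatures, the eigenvalues of $\Ric$ are $n-1+\lambda_i(H-\lambda_i)$. Therefore
\begin{equation}\label{quad}
\lambda_i^2-H\lambda_i\geq1+c,\qquad i=1,\dots,n.
\end{equation}
In particular no $\lambda_i$ vanishes. They cannot all have the same sign, for then $\lambda_i(H-\lambda_i)\geq0$.

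Let $\alpha>0>-\beta$ be the roots of $\lambda^2-H\lambda-(1+c)$. By \eqref{quad}, no $\lambda_i$ lies in $(-\beta,\alpha)$. Since $\alpha\beta=1+c$ and $\max\{\alpha,\beta\}\leq|H|+\sqrt{1+c}$, we obtain
\begin{equation}\label{gap}
|\lambda_i|\geq\frac{1}{1+|H|},\qquad\text{and}\qquad \lambda_i\lambda_j\leq-(1+c)\quad\text{whenever }\lambda_i\lambda_j<0.
\end{equation}

Consider the metric $g^*=\g{A\cdot}{A\cdot}$, which does not depend on the local choice of $\nu$. We claim that it is complete. If $M$ is not compact, \eqref{Gam} ii) and \eqref{gap} show that $|d\gamma|_{g^*}$ is bounded. As in the proof of Theorem B of \cite{AAR}, \eqref{Gam} i) then implies that every divergent path has infinite $g^*$-length.

Locally $g^*$ is induced by the polar immersion $\nu$, whose principal curvatures with respect to the normal $X$ are $1/\lambda_i$. By \eqref{gap}, the eigenvalues of its curvature operator satisfy
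\[
1+\frac{1}{\lambda_i\lambda_j}\geq\frac{c}{1+c}>0.
\]
By the Bonnet--Myers theorem $M$ is compact. We now apply Proposition \ref{convex} to $\nu$, defined on $M$ or, if $X$ is one-sided, on its two-sided double cover. The second fundamental form of $\nu$ is indefinite, so we are in the exceptional case of the proposition. There $p\neq q$, so that $X$ is two-sided and no cover was needed. This is the exceptional case of Theorem A.
\end{proof}

\begin{cor}
Let $n\neq3,7,15$. A closed Riemannian $n$-manifold with negative Ricci curvature has no isometric immersion into a complete $(n+1)$-manifold of constant positive curvature. If moreover $n\geq4$, the same holds for non-positive Ricci curvature.
\end{cor}

\begin{proof}
After rescaling, a finite cover would be immersed in $\Sp^{n+1}$, and Theorem A applies.
\end{proof}

\begin{cor}
Let $M^n$, $n\neq3,7,15$, be a complete hypersurface immersed in $\Sp^{n+1}$, and let $r$ be the intrinsic distance from a point. Suppose that $1+|H|\leq G(r)$, where $G$ is continuous and $1/G\notin L^1(+\infty)$. Then $\sup\Ric\geq n-2$.
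\end{cor}

\begin{proof}
The function $\gamma=\int_0^rds/G(s)$ is locally Lipschitz and satisfies \eqref{Gam} almost everywhere. This is enough for the completeness of $g^*$, the only point where \eqref{Gam} was used.
\end{proof}

\section{Proof of Theorem B}\label{sB}

We denote by a dot the complex bilinear extension of the scalar product to $\C^{n+2}$. We identify $Q$ with the quadric $\{[w]\in\C P^{n+1}:w\cdot w=0\}$, a simply connected manifold of real dimension $2n$. Then
\[
\mathcal{G}=[z],\qquad z=X+i\nu,\qquad dz(v)=v-iAv.
\]
In particular, $\mathcal{G}$ is an immersion for every hypersurface.

\begin{proof}[Proof of Theorem B]
Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme principal curvatures. We have $(A-\lambda_{\max})(A-\lambda_{\min})\leq0$, and $1+\lambda_{\min}\lambda_{\max}>0$ by hypothesis. Hence
\begin{equation}\label{null}
v\neq0,\quad \g{Av}{v}=0\quad\Longrightarrow\quad |Av|^2\leq-\lambda_{\min}\lambda_{\max}|v|^2<|v|^2.
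\end{equation}
We set $L=\mathcal{G}(M)$ and study the hyperplane sections
\[
\Sigma_w=\{x\in M: w\cdot z(x)=0\},\qquad [w]\in Q.
\]

First we claim that if $x\in\Sigma_w$ and $[w]\neq\mathcal{G}(x)$, then the real linear map $w\cdot dz:T_xM\to\C$ is onto. Otherwise, after multiplying $w$ by a unit complex number, $\operatorname{Re}(w\cdot dz)=0$ at $x$. Since $w\cdot z=0$, $z\cdot z=0$ and $z\cdot\bar z=2$, we can write
\begin{equation}\label{decomp}
w=u+iv+\mu z(x),\qquad u,v\in T_xM,\quad\mu\in\C.
\end{equation}
The equation $w\cdot w=0$ gives $|u|=|v|$ and $\g{u}{v}=0$, while $\operatorname{Re}(w\cdot dz)=0$ gives $u=-Av$. By \eqref{null}, $u=v=0$, that is, $[w]=\mathcal{G}(x)$. This proves the claim.

It follows that
\[
I=\{(x,[w])\in M\times Q:\ x\in\Sigma_w,\ [w]\neq\mathcal{G}(x)\}
\]
is a manifold, and that the projection $\pi:I\to Q$ is a submersion. By \eqref{decomp}, $I$ is a bundle with fibre $\C$ over the bundle of isotropic lines in $TM\otimes\C$. The isotropic lines of $\C^n$ form a connected set when $n\geq3$, so $I$ is connected.

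The closed sets $L\subset Q$ and $\pi^{-1}(L)\subset I$ are images of immersions of codimension $n\geq3$. By general position, $Q\setminus L$ is connected and simply connected, and $I\setminus\pi^{-1}(L)$ is connected. Over $Q\setminus L$ the submersion $\pi$ is proper, hence a fibre bundle, with fibres $\Sigma_w$. Its homotopy sequence shows that
\begin{equation}\label{conn}
\Sigma_w\ \text{is connected for every }[w]\in Q\setminus L.
\end{equation}

Suppose now that $\mathcal{G}(x_1)=\mathcal{G}(x_2)=[w_0]$ with $x_1\neq x_2$. For $x=\exp_{x_j}v$ we have
\begin{align*}
z(x_j)\cdot z(x)&=-\tfrac12\,\big(z(x)-z(x_j)\big)\cdot\big(z(x)-z(x_j)\big)\\
&=-\tfrac12\big(|v|^2-|Av|^2-2i\g{Av}{v}\big)+O(|v|^3).
\end{align*}
By \eqref{null}, each $x_j$ is an isolated point of $\Sigma_{w_0}$. Choose disjoint closed balls $B_j$ centred at $x_j$, and an open ball $W\subset Q$ centred at $[w_0]$, such that $\Sigma_w\cap\partial B_j=\emptyset$ for all $[w]\in W$ and $j=1,2$.

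The set of those $[w]\in W\setminus L$ for which $\Sigma_w$ meets $B_j$ is closed in $W\setminus L$ by compactness, and open because $\pi$ is a submersion. It is not empty: by \eqref{decomp} there are points $(x_j,[w])\in I$ with $[w]\in W$, the map $\pi$ is open, and $L$ has empty interior. Since $W\setminus L$ is connected, every $\Sigma_w$ with $[w]\in W\setminus L$ meets both $B_1$ and $B_2$. As it misses their boundaries, this contradicts \eqref{conn}.
\end{proof}

\section{Fillings of immersed hypersurfaces}\label{sF}

From now on $m=n+1$, $S=\Sp^m$ and $\kk=\mathbb{Z}/2$. All hypersurfaces in this section are closed and real analytic. A \emph{complex} is an object of the bounded derived category of $\R$-constructible sheaves of $\kk$-vector spaces. We write $\cH^j(F)$ for its cohomology sheaves, $\tau^{\leq j}F$ and $\tau^{>j}F$ for its truncations, and $\MS(F)$ for its microsupport \emph{with the zero section removed}. Covectors are identified with vectors by the metric.

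We recall the facts that we need from \cite{KS}. If $\varphi(y)=0$ and $0\neq d\varphi(y)\notin\MS(F)$, then $(\RG_{\{\varphi\geq0\}}F)_y=0$. Thus this stalk depends only on the class of $F$ in the category localized at the covector $d\varphi(y)$. Complexes that are isomorphic in that category will be called isomorphic at $d\varphi(y)$.

\begin{itemize}
\item[(S1)] $\MS(F)=\emptyset$ if and only if all $\cH^j(F)$ are locally constant. If $Z$ is a closed domain with smooth boundary, $\MS(\kk_Z)$ consists of the inward conormals. Microsupports, zero sections included, of external products are contained in the products of the microsupports \cite[\S\S5.3, 5.4]{KS}.

\item[(S2)] If near a covector $\xi$ the set $\MS(F)$ lies in the conormal bundle of a hypersurface, then $F$ is isomorphic at $\xi$ to a constant complex on that hypersurface \cite[Proposition 6.6.1]{KS}.

\item[(S3)] If $\psi$ is a smooth function on a closed manifold, and $d\psi$ is nonzero and outside $\MS(F)$ on $\{a<\psi<b\}$, then restriction gives $\RG(\{\psi<b\};F)\simeq\RG(\{\psi\leq a\};F)$ \cite[Corollary 5.4.19]{KS}.

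\item[(S4)] If $\MS(F)$ misses the conormal bundle of a closed submanifold $\Delta$ of codimension $d$, then product with the Thom class gives $H^j(\Delta;F)\simeq H^{j+d}_\Delta(F)$ \cite[\S5.4]{KS}.

\item[(S5)] The dual $F'=\mathrm{R}\mathcal{H}om(F,\kk_S)$ satisfies $\MS(F')=-\MS(F)$ and $H^j(S;F')\simeq H^{m-j}(S;F)^*$. For $Z$ as in (S1), $(\kk_Z)'\simeq\kk_{\operatorname{int}Z}$ \cite[Chapter III and \S5.4]{KS}.

\item[(S6)] Let $\pi_1,\pi_2:S\times S\to S$ be the projections. The Radon, or spherical Fourier--Sato, transform
\[
\Phi(F)=\mathrm{R}\pi_{2*}\big(\pi_1^{-1}F\otimes\kk_{\{\g{a}{b}\geq0\}}\big)
\]
is an equivalence, whose inverse has kernel $\kk_{\{\g{a}{b}>0\}}[m]$. A unit covector $(a,\xi)$ lies in $\MS(F)$ if and only if $(-\xi,a)$ lies in $\MS(\Phi F)$; see \cite[\S\S3.6, 3.7, 7.2]{KS} and \cite[\S3]{GKS}.
\end{itemize}

For an immersion $f:M\to S$ with unit normal $\eta$, put
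\[
\Lambda(f,\eta)=\{(f(x),t\eta(x)):x\in M,\ t>0\}\subset T^*S.
\]
We use this notation only when $x\mapsto(f(x),\eta(x))$ is injective. For $x\in M$, let $Z_x$ be the germ at $f(x)$ of the closed domain which is bounded by the sheet through $x$ and has inward normal $\eta$.

Suppose that near $\Lambda=\Lambda(f,\eta)$ the set $\MS(F)$ is contained in $\Lambda$. We say that $F$ has \emph{degree $j$ along $\Lambda$} if
\[
(\RG_{Z_x}F)_{f(x)}\simeq\kk[-j]\qquad\text{for all }x\in M.
\]
By (S2), this means that $F\simeq\kk_{\partial Z_x}[-j]\simeq\kk_{Z_x}[-j]$ at $(f(x),\eta(x))$.

\begin{lem}\label{local}
Let $\Lambda_1,\Lambda_2$ be disjoint sets of the above form, the second possibly empty. Suppose that $\MS(F)\subset\Lambda_1\cup\Lambda_2$ and that $F$ has degree $j_i$ along $\Lambda_i$, with $j_2\geq j_1+2$. Then every $y\in S$ has a connected neighbourhood $U$ on which
\[
F\simeq C\oplus P_1\oplus P_2,\qquad P_i=\Big[\kk_U^{\,r_i}\longrightarrow\bigoplus_a\kk_{Z_a}\Big].
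\]
Here $C$ is a constant complex, $P_i$ is placed in degrees $j_i-1$ and $j_i$, and its sum runs over the rays of $\Lambda_i$ above $y$. In particular:
\begin{itemize}
\item[i)] $\cH^j(F)$ is locally constant unless $j\in\{j_i-1,j_i\}$ for some non-empty $\Lambda_i$;
\item[ii)] $\MS(\tau^{\leq j_1}F)\subset\Lambda_1$ and $\MS(\tau^{>j_1}F)\subset\Lambda_2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi_a$ be the finitely many distinct unit covectors of $\Lambda_1\cup\Lambda_2$ at $y$, with domains $Z_a$ and degrees $j(a)$. The generator of $H^{j(a)}(\RG_{Z_a}F)_y$ is a germ of a morphism $\kk_{Z_a}[-j(a)]\to F$. Near $y$ we form the triangle
\[
\bigoplus_a\kk_{Z_a}[-j(a)]\longrightarrow F\longrightarrow C_0\overset{+1}{\longrightarrow}.
\]
Since $\xi_a\notin\MS(\kk_{Z_b})$ for $b\neq a$, we have $(\RG_{Z_a}C_0)_y=0$. By (S2), $\xi_a\notin\MS(C_0)$. Thus $\MS(C_0)$ is empty above $y$, and hence above a small ball, on which $C_0$ is a sum of shifted constant sheaves.

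A germ of a morphism $\kk_U[-j]\to\kk_{Z_a}[1-j(a)]$ vanishes unless $j=j(a)-1$. After shrinking $U$, the connecting morphism of the triangle therefore consists of morphisms of sheaves from $\cH^{j_i-1}(C_0)$ to the corresponding sums $\bigoplus\kk_{Z_a}$. This gives the decomposition, and i), ii) follow from it.
\end{proof}

\begin{defi}
A \emph{filling} of $(f,\eta)$ is a complex $E$ on $S$ such that
\begin{itemize}
\item[i)] $\cH^j(E)=0$ for $j\neq-1,0$;
\item[ii)] $\MS(E)\subset\Lambda(f,\eta)$, and $E$ has degree $0$ along $\Lambda(f,\eta)$;
\item[iii)] $H^0(S;E)\neq0$ and $H^{-1}(S;E)=H^m(S;E)=0$.
\end{itemize}
\end{defi}

The model is $\kk_D$, where $D$ is a closed domain bounded by an embedded hypersurface with inward normal $\eta$. The next lemma corresponds to passing to the complementary domain.

\begin{lem}\label{switch}
If $(f,\eta)$ has a filling, then so does $(f,-\eta)$.
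\end{lem}

\begin{proof}
Let $E$ be a filling and let $s:\kk_S\to E$ be a nonzero element of $H^0(S;E)$. Complete the dual of $s$ to a triangle
\[
E'\longrightarrow\kk_S\longrightarrow\widetilde E\overset{+1}{\longrightarrow}.
\]
By Lemma \ref{local} and (S5), $E'$ is concentrated in degrees $0$ and $1$, so $\widetilde E$ satisfies i). We have $\MS(\widetilde E)\subset\Lambda(f,-\eta)$. At $(f(x),-\eta(x))$ the complex $\widetilde E$ is isomorphic to $\kk_{\operatorname{int}Z_x}[1]$, and hence to the constant sheaf on the closed complement of $\operatorname{int}Z_x$. This is ii).

Since $H^0(S;E')=H^m(S;E)^*=0$, we get $H^{-1}(S;\widetilde E)=0$ and $H^0(S;\widetilde E)\neq0$. The map $H^m(S;E')\to H^m(S;\kk)$ is the transpose of the injective map $H^0(S;\kk)\to H^0(S;E)$, so it is onto. Together with $H^{m+1}(S;E')=H^{-1}(S;E)^*=0$, this gives $H^m(S;\widetilde E)=0$.
\end{proof}

We say that $f$ has \emph{no self-tangencies} if $f(x)=f(x')$ and $x\neq x'$ imply $\eta(x)\neq\pm\eta(x')$.

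\begin{pro}\label{fill}
Let $f:M^n\to S$ have type $(p,q)$, with $p,q\geq1$ and $|p-q|\geq2$, and no self-tangencies. Then both $(f,\eta)$ and $(f,-\eta)$ have fillings.
\end{pro}

\begin{proof}
Choose $\eta$ so that $q\geq p+2$. By Lemma \ref{switch} it suffices to find one filling. The sheaf $F=f_*\kk_M$ has microsupport in the disjoint union $\Lambda(f,-\eta)\cup\Lambda(f,\eta)$, and has degree $0$ along both parts. The maps $\pm\eta$ are immersions with normal $f$, and by (S6)
\[
\MS(\Phi F)\subset\Lambda(\eta,f)\cup\Lambda(-\eta,f),
\]
again a disjoint union. We claim that
\begin{equation}\label{degrees}
\Phi F\ \text{has degree $p$ along $\Lambda(\eta,f)$ and degree $q$ along $\Lambda(-\eta,f)$.}
\end{equation}

Indeed, $\Phi F$ is the direct image under $M\times S\to S$ of $\kk_{\{h\geq0\}}$, where $h(x,y)=\g{f(x)}{y}$. Let $y_0=\eta(x_0)$. The function $h(\cdot,y_0)$ has a critical point at $x_0$, whose Hessian is the second fundamental form. By the Morse lemma with parameters, near $(x_0,y_0)$ we have
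\[
h=\varphi(y)+|u|^2-|v|^2,\qquad u\in\R^p,\quad v\in\R^q.
\]
Here $d\varphi(y_0)=f(x_0)$, and $\{\varphi=0\}$ is the sheet of $\eta$ through $x_0$. By properness, $(\RG_{\{\varphi\geq0\}}\Phi F)_{y_0}$ is the cohomology of $M\times\{y_0\}$ with coefficients in $\RG_{\{\varphi\geq0\}}\kk_{\{h\geq0\}}$. A point $(x,y_0)$ can contribute only if $h=0$ there and $dh$ is a positive multiple of $d\varphi$. This means $\eta(x)=\pm y_0$ and $f(x)=f(x_0)$, so $x=x_0$. The stalk at $(x_0,y_0)$ is the local cohomology of the pair
\[
\big(\{h\geq0\},\ \{|v|^2-|u|^2\leq\varphi<0\}\big).
\]
Locally the first set is contractible and the second has the homotopy type of $\Sp^{p-1}$, so the stalk is $\kk[-p]$. For $y_0=-\eta(x_0)$ the roles of $p$ and $q$ are exchanged. This proves \eqref{degrees}.

Put $F_1=\Phi^{-1}\tau^{\leq p}\Phi F$ and $F_2=\Phi^{-1}\tau^{>p}\Phi F$. By Lemma \ref{local} ii) and (S6) we have a triangle
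\[
F_1\longrightarrow F\longrightarrow F_2\overset{+1}{\longrightarrow},\qquad \MS(F_1)\subset\Lambda(f,-\eta),\quad\MS(F_2)\subset\Lambda(f,\eta).
\]
Each $F_i$ is isomorphic to $F$ at the points of the corresponding $\Lambda$, so it has degree $0$ there. By Lemma \ref{local} i), $\cH^j(F_i)$ is locally constant for $j\neq-1,0$. Since $F$ is a sheaf, $\cH^{-1}(F_1)\simeq\cH^{-2}(F_2)$ is locally constant too. Setting $E=\cH^0(F_1)$, we see that both arrows in $F_1\leftarrow\tau^{\leq0}F_1\to E$ have cones with empty $\MS$. Hence the induced morphism of sheaves $E\to F$ fits in a triangle
\begin{equation}\label{tri}
E\longrightarrow F\longrightarrow E_2\overset{+1}{\longrightarrow}
\end{equation}
in which $E$ and $E_2$ satisfy conditions i) and ii) of a filling, for $(f,-\eta)$ and $(f,\eta)$ respectively.

Next we arrange that $H^m(S;E)=0$. If this group is not zero, (S5) gives a nonzero morphism $E\to\kk_S$. By Lemma \ref{local}, $E$ is locally the sum of a constant sheaf and a quotient of $\bigoplus\kk_{Z_a}$, and every morphism $\kk_{Z_a}\to\kk_U$ is zero. So the image of $E\to\kk_S$ is locally constant, and the morphism is onto. Replacing $E$ by the kernel preserves the properties of \eqref{tri} and lowers the dimension of every stalk by one. After finitely many steps $H^m(S;E)=0$.

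If now $H^0(S;E)\neq0$, the sheaf $E$ is a filling of $(f,-\eta)$. If $H^0(S;E)=0$, the long exact sequence of \eqref{tri} shows that $H^{-1}(S;E_2)=0$ and that $H^0(M;\kk)$ injects into $H^0(S;E_2)$. It also gives $H^m(S;E_2)=0$, because $H^m(M;\kk)=H^{m+1}(S;E)=0$. In this case $E_2$ is a filling of $(f,\eta)$.
\end{proof}

\section{Proof of Theorem C}\label{sC}

For $t\in\R/2\pi\mathbb{Z}$ we write
\[
X_t=\cos t\,X+\sin t\,\nu,\qquad\nu_t=-\sin t\,X+\cos t\,\nu,\qquad z_t=X_t+i\nu_t=e^{-it}z.
\]

\begin{proof}[Proof of Theorem C]
Note that $n\geq4$. Suppose that $\mathcal{G}$ is injective, hence an embedding. This condition and the type are stable under small smooth perturbations, so we may assume that $M$ and $X$ are real analytic. Injectivity means that
\begin{equation}\label{nochord}
z_t(x)=z_{t'}(x')\quad\Longrightarrow\quad x=x'\ \text{ and }\ t\equiv t'\pmod{2\pi}.
\end{equation}

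By \eqref{nochord}, a self-tangency of $X_t$ or $\nu_t$ at $x,x'$ can only occur if $z_t(x')=\pm\overline{z_t(x)}$. In that case the normal planes at $x$ and $x'$ coincide, and $\pm\cos2t$ is a critical value of $\g{X(x)}{X(x')}$ on $M\times M$. By Sard's theorem we can replace $X$ by $X_t$, for a suitable small $t$, so that neither $X$ nor $\nu$ has self-tangencies. This changes neither $\mathcal{G}$ nor the type.

The immersion $\nu=X_{\pi/2}$, with normal $\nu_{\pi/2}=-X$, has shape operator $-A^{-1}$ and type $(q,p)$. By Proposition \ref{fill} there are fillings
\[
E\ \text{ of }\ (X,-\nu),\qquad E^*\ \text{ of }\ (X_{\pi/2},\nu_{\pi/2}).
\]
On $S\times S$ we consider
\[
G=E\boxtimes E^*,\qquad\psi(a,b)=-\g{a}{b},\qquad\Delta_\pm=\{b=\pm a\}=\{\psi=\mp1\},
\]
and we let $\Omega_\pm$ be the complement of $\Delta_\pm$. Since $G$ is concentrated in degrees $-2,-1,0$,
\begin{equation}\label{range}
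H^j(\Delta_\pm;G)=0\qquad\text{unless }-2\leq j\leq m.
\end{equation}

We first locate the covectors that matter. The conormals of $\Delta_\pm$ are the pairs $(\xi,\mp\xi)$. If one of them belonged to $\MS(G)$, we would have $z_{\pi/2}(x')=\pm z(x)$ for some $x,x'$, against \eqref{nochord}. By (S4),
\begin{equation}\label{thom}
H^j(\Delta_\pm;G)\simeq H^{j+m}_{\Delta_\pm}(G).
\end{equation}
For $b\neq\pm a$, let $c:[0,t]\to S$, $0<t<\pi$, be the unit speed geodesic from $a$ to $b$. Then
\[
d\psi(a,b)=\sin t\,\big(-c'(0),\,c'(t)\big).
\]
If $-d\psi(a,b)\in\MS(G)$, then $c(s)=X_{-s}(x)$ and $z_{-t}(x)=z_{\pi/2}(x')$ for some $x,x'$. By \eqref{nochord} this is impossible. Applying (S3) to $-\psi$ we get
\begin{equation}\label{down}
H^j(\Omega_+;G)\simeq H^j(\Delta_-;G).
\end{equation}
If $d\psi(a,b)\in\MS(G)$, then $z_t(x)=z_{\pi/2}(x')$. Hence $t=\pi/2$, and $(a,b)$ belongs to
\[
M_0=\{(X(x),\nu(x)):x\in M\}\subset\{\psi=0\},
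\]
an embedded copy of $M$. Applying (S3) to $\psi$ on $(-1,0)$ and on $(0,1)$, we obtain an exact sequence
\begin{equation}\label{up}
H^j(M_0;J)\longrightarrow H^j(\Omega_-;G)\longrightarrow H^j(\Delta_+;G),
\end{equation}
where $J=(\RG_{\{\psi\geq0\}}G)|_{M_0}$ and the second arrow is restriction.

We claim that $J$ is concentrated in degree $p$. Near a point of $M_0$ use the coordinates $a=X_{-s}(x)$, $b=X_{\pi/2+s'}(x')$. At $d\psi$ the complex $G$ is isomorphic to the constant sheaf on the quadrant $R=\{s\geq0,\ s'\geq0\}$. So the stalk of $J$ is the local cohomology of the pair $(R,R\cap\{\psi<0\})$. Since $\psi$ increases with $s$ and $s'$, this pair retracts onto its part in $\{s=s'=0\}$, where $\psi=-\g{X(x)}{\nu(x')}$. For fixed $x'$, this function of $x$ has a critical point at $x=x'$ with value $0$ and Hessian $-A$. By the Morse lemma with parameters it equals $-|u|^2+|v|^2$, with $u\in\R^p$, $v\in\R^q$. Its negative set has locally the homotopy type of $\Sp^{p-1}$, which proves the claim. As $\dim M_0=n$ and $1\leq p\leq n-1$, we deduce
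\begin{equation}\label{J}
H^0(M_0;J)=0,\qquad H^{2n}(M_0;J)=0.
\end{equation}

Now choose nonzero classes $e\in H^0(S;E)$ and $e^*\in H^0(S;E^*)$. By the K\"unneth formula, $\sigma=e\boxtimes e^*\in H^0(S\times S;G)$ is not zero. Its restriction to $\Omega_-$ is not zero, because $H^0_{\Delta_-}(G)\simeq H^{-m}(\Delta_-;G)=0$ by \eqref{thom} and \eqref{range}. By \eqref{up} and \eqref{J}, its restriction to $\Delta_+$ is not zero either. Thus the product of $\sigma$ with the Thom class of $\Delta_+$ is a nonzero element of $H^m_{\Delta_+}(G)$.

Let $\omega$ generate $H^m(S;\kk)$. The class of $\Delta_+$ in $S\times S$ is $\omega\boxtimes1+1\boxtimes\omega$. So the image of the above element in $H^m(S\times S;G)$ is
\[
(\omega\cup e)\boxtimes e^*+e\boxtimes(\omega\cup e^*),
\]
which vanishes because $H^m(S;E)=H^m(S;E^*)=0$. The exact sequence of local cohomology therefore gives $H^{n}(\Omega_+;G)\neq0$. By \eqref{down} and \eqref{thom},
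\begin{equation}\label{nonzero}
H^{2n+1}_{\Delta_-}(G)\simeq H^n(\Delta_-;G)\neq0.
\end{equation}

On the other hand, consider the exact sequence
\[
H^{2n}(\Omega_-;G)\longrightarrow H^{2n+1}_{\Delta_-}(G)\longrightarrow H^{2n+1}(S\times S;G).
\]
The last group vanishes by the K\"unneth formula, since $E$ and $E^*$ have no cohomology above degree $n$. The first vanishes by \eqref{up}, \eqref{J} and \eqref{range}, since $2n>m$. This contradicts \eqref{nonzero} and completes the proof.
\end{proof}

\end{document}
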